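\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,xspace}
\usepackage[boxed]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ATSP}{\ensuremath{\beta\mbox{-ATSP}}\xspace}
\newcommand{\alg}{\textsc{FewVisits}\xspace}
\newcommand{\opt}{\mathrm{opt}}

\title{A Constant-Factor Approximation Algorithm for the Asymmetric\\
Traveling Salesman Problem with Relaxed Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \ATSP is a complete digraph whose non-negative arc weights satisfy
$c(u,w)\le\beta(c(u,v)+c(v,w))$ for all vertices $u,v,w$. For every $\beta\ge1$ we
give a deterministic polynomial time $\beta^{O(1)}\cdot O(1)$-approximation
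algorithm, both for Hamiltonian cycles and for Hamiltonian paths with prescribed
ends. The algorithm builds on the recent construction of thin spanning trees. For
arbitrary non-negative weights, it rounds a solution of the Held--Karp relaxation
to a spanning walk that visits each vertex $O(1)$ times and is only a constant
factor more expensive. We also show that the integrality gap of this relaxation is
$\Omega(\beta^2)$. The linear dependence on $\beta$ known from the symmetric
problem therefore cannot be attained relative to the Held--Karp bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

The asymmetric traveling salesman problem (ATSP) asks for a cheapest Hamiltonian
cycle in a complete digraph with non-negative arc weights. Its path version asks
for a cheapest Hamiltonian path from a given vertex $s$ to a given vertex $t$.
Unless $\mathrm{P}=\mathrm{NP}$, neither problem can be approximated for arbitrary
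weights, and one usually assumes the triangle inequality. It then suffices to find
a cheap spanning walk, since repeated visits can be skipped at no cost.

Under this assumption, Asadpour et al.~\cite{AGMOS} used thin spanning trees to
obtain the ratio $O(\log n/\log\log n)$, and Friggstad, Gupta, and Singh~\cite{FGS}
extended their result to paths. Svensson, Tarnawski, and V\'egh~\cite{STV} gave the
first constant ratio. It has since been improved several times; see Traub and
Vygen~\cite{TV}, Vygen~\cite{Vyg}, and Hajiaghayi and Yun~\cite{HY}. Recently,
OpenAI~\cite{OAI1,OAI2} proved the strong thin tree conjecture and made the proof
algorithmic, which gives a second route to a constant ratio.

We study weights for which the triangle inequality holds only up to a factor. An
instance of \ATSP is a complete digraph $G$ with weights
$c\colon A(G)\to\mathbb{Q}_{\ge0}$ such that
\begin{equation}\label{eq:relaxed}
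  c(u,w)\le\beta\,\bigl(c(u,v)+c(v,w)\bigr)\qquad\text{for all }u,v,w\in V(G).
\end{equation}
For example, if $p\ge1$, the $p$-th power of an asymmetric metric satisfies
\eqref{eq:relaxed} with $\beta=2^{p-1}$.

For symmetric weights, ratios that depend only on $\beta$ go back to Andreae and
Bandelt~\cite{AB}. Bender and Chekuri~\cite{BC} obtained the ratio $4\beta$ and
showed that a ratio of $\Omega(\beta)$ is unavoidable unless
$\mathrm{P}=\mathrm{NP}$. M\"omke~\cite{Mom} obtained $3\beta/4+3\beta^2/4$. For
asymmetric weights, such ratios were found for $\beta<1$ by Chandran and
Ram~\cite{CR} and by Bl\"aser, Manthey, and Sgall~\cite{BMS}. To our knowledge, no
ratio independent of $n$ has been established for any $\beta>1$. The guarantees
for $\beta=1$ do not carry over by passing to shortest path distances, because
replacing a walk of $k$ arcs by a single arc can increase its weight by a factor of
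$k^{\log_2\beta}$.

The closest earlier result is due to An, Kleinberg, and Shmoys~\cite{AKS}. For the
bottleneck version of ATSP, they compute a closed spanning walk with
$O(\log n/\log\log n)$ visits per vertex and shortcut it evenly. Walks with this
many visits lead to polylogarithmic ratios for each fixed $\beta$.

\subsection{Results and Overview of Techniques}

We show that the dependence on $n$ can be removed for every $\beta$.

\begin{theorem}\label{thm:main}
  There are absolute constants $K$ and $\gamma$ such that, for every $\beta\ge1$,
  \ATSP and its path version have deterministic polynomial time
  $K\beta^\gamma$-approximation algorithms. The guarantee holds relative to the
  Held--Karp relaxation.
\end{theorem}

The algorithm does not need to know $\beta$. We obtain $K=512C$ and
$\gamma=\lceil\log_2(2K)\rceil$, where $C$ is the constant of the thin tree
theorem. That constant is left unspecified in~\cite{OAI2}, so we do not obtain
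numerical values. The algorithm also handles other objectives
(Theorem~\ref{thm:convex}). In particular, it approximates the $\ell_p$-norm of the
arc weights within a factor that does not depend on $p$.

Our second result shows that the exponent cannot be lowered below two as long as
the Held--Karp bound is used.

\begin{theorem}\label{thm:gap}
  For every rational $\beta\ge1$, the integrality gap of the Held--Karp relaxation
  of \ATSP is at least $\beta^2/195$.
\end{theorem}

As M\"omke~\cite{Mom} did for symmetric weights, we first solve a problem in which
no triangle inequality is available: we compute a cheap spanning walk with a
bounded number of visits per vertex. The deep ingredient is the algorithm
of~\cite{OAI2}, which we use as a black box. We make it sensitive to weights by the
packing argument of Oveis Gharan and Saberi~\cite{OS}. We then apply it to the
layers between narrow cuts, a decomposition taken from~\cite{FGS}, and complete the
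tree by a flow as in~\cite{AGMOS}. The flow problem has capacities at the vertices,
so that a single integral solution satisfies both the bound on the weight and the
bound on the visits. Finally, we spread the shortcuts by the argument based on
Hall's theorem from~\cite{AKS}.

For Theorem~\ref{thm:gap} we construct a digraph in which every tour that avoids
the arcs of quadratic weight would give a nowhere-zero $3$-flow of $K_4$.

\section{Preliminaries}\label{sec:prelim}

Let $D=(V,A)$ be a digraph and $S\subseteq V$. We write $\delta^+(S)$ and
$\delta^-(S)$ for the sets of arcs that leave and enter $S$, and $\delta(S)$ for
their union. In an undirected graph, $\delta(S)$ is the set of edges with exactly
one end in $S$. A \emph{spanning tree} of a digraph is a set of arcs that forms a
spanning tree when directions are ignored. The \emph{length} of a walk is its
number of arcs.

For $x\in\mathbb{R}^A$ and $F\subseteq A$ let $x(F)=\sum_{a\in F}x_a$, and let
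$\chi^F$ be the characteristic vector of $F$. For disjoint vertex sets $S,S'$, let
$x(S,S')$ be the sum of $x_a$ over the arcs from $S$ to $S'$. We denote the inner
product of two vectors by $w\cdot x$.

Suppose that $s\ne t$ are vertices such that no arc enters $s$ and no arc leaves
$t$. Set $d_s=1$, $d_t=-1$, and $d_v=0$ for all other $v$. The \emph{Held--Karp
polytope} $P(D)$ consists of all $x\in\mathbb{R}^A_{\ge0}$ with
\begin{equation}\label{eq:lp}
\begin{array}{cll}
 \mathrm{(i)}  & x(\delta^+(v))-x(\delta^-(v))=d_v & \text{for } v\in V,\\[2pt]
 \mathrm{(ii)} & x(\delta^-(v))=1 & \text{for } v\in V\setminus\{s\},\\[2pt]
 \mathrm{(iii)}& x(\delta^-(S))\ge1 &
                 \text{for } \emptyset\ne S\subseteq V\setminus\{s\}.
\end{array}
\end{equation}
It contains the characteristic vector of each Hamiltonian $s$-$t$ path. The
constraints (iii) can be separated by minimum cut computations, so we can minimize
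linear functions over $P(D)$ in polynomial time. Summing (i) gives
\begin{equation}\label{eq:balance}
  x(\delta^+(S))-x(\delta^-(S))=d(S)\qquad\text{for all }S\subseteq V.
\end{equation}

We treat cycles as a special case of paths. To \emph{split} a vertex $r$ means to
replace it by a vertex $s$ that inherits the arcs leaving $r$ and a vertex $t$ that
inherits the arcs entering $r$. Hamiltonian cycles then become Hamiltonian $s$-$t$
paths. The system \eqref{eq:lp} becomes the usual Held--Karp relaxation for cycles,
which requires in- and out-degree one at each vertex and $x(\delta^-(S))\ge1$ for
each non-empty proper vertex set $S$.

We set $c(v,v)=0$. Since $\beta\ge1$, inequality \eqref{eq:relaxed} then also holds
if some of $u,v,w$ coincide.

\begin{lemma}\label{lem:walk}
  Let $u_0,\dotsc,u_k$ be vertices of an instance of \ATSP, where $1\le k\le2^j$
  for an integer $j\ge0$. Then
  $c(u_0,u_k)\le\beta^j\sum_{i=1}^k c(u_{i-1},u_i)$.
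\end{lemma}
\begin{proof}
  The case $k=1$ is clear. Otherwise apply \eqref{eq:relaxed} to
  $u_0,u_{\lfloor k/2\rfloor},u_k$ and use induction on $j$ for both halves.
\end{proof}

We need Hoffman's criterion for the existence of flows; see
\cite[Chapter~11]{Sch}.

\begin{theorem}[Hoffman]\label{thm:hoffman}
  Let $l\le u$ be vectors in $\mathbb{R}^A$ and let $d\in\mathbb{R}^V$ satisfy
  $d(V)=0$. There is a vector $z$ with $l\le z\le u$ and
  $z(\delta^+(v))-z(\delta^-(v))=d_v$ for all $v$ if and only if
  $l(\delta^+(S))\le d(S)+u(\delta^-(S))$ for all $S\subseteq V$.
\end{theorem}

The next statement is the algorithmic thin tree theorem.

\begin{theorem}[OpenAI \cite{OAI2}]\label{thm:thin}
  There are an absolute constant $C$ and a deterministic polynomial time algorithm
  that, given a $k$-edge-connected loopless multigraph, computes a spanning tree
  $T$ with $|T\cap\delta(S)|\le(C/k)\,|\delta(S)|$ for every vertex set $S$.
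\end{theorem}

We may assume that $C$ is a positive integer. The following weighted form is
obtained by the method of \cite{OS}.

\begin{lemma}\label{lem:weighted}
  Let $H$ be a loopless multigraph with edge weights $w\ge0$. Let
  $y\in[0,1]^{E(H)}$ be rational with $y(\delta(S))\ge1/4$ for all
  $\emptyset\ne S\subsetneq V(H)$. In polynomial time we can compute a spanning
  tree $T$ of $H$ such that
  \[
    w(T)\le32C\,(w\cdot y)\qquad\text{and}\qquad
    |T\cap\delta(S)|\le32C\,y(\delta(S))\quad\text{for all }S\subseteq V(H).
  \]
\end{lemma}
\begin{proof}
  If $H$ has one vertex, we take $T=\emptyset$. Otherwise let $m=|E(H)|$ and form
  $H'$ by replacing each edge $e$ with $\lfloor16Cm\,y_e\rfloor$ parallel copies of
  weight $w_e$. Each cut of $H'$ has at least $4Cm-m\ge2Cm$ edges.

  We repeatedly apply Theorem~\ref{thm:thin} with $k=Cm$ and delete the edges of
  the resulting tree. Each tree takes at most a $1/m$ fraction of each cut of $H'$.
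  After at most $m/2$ deletions, the remaining graph is therefore still
  $Cm$-edge-connected. Thus we obtain $\lfloor m/2\rfloor+1$ edge-disjoint spanning
  trees of $H'$.

  Each of them has at most $|\delta_{H'}(S)|/m\le16C\,y(\delta(S))$ edges in
  $\delta(S)$. Their total weight is at most $16Cm\,(w\cdot y)$, so the cheapest
  one has weight at most $32C\,(w\cdot y)$.
\end{proof}

\section{The Algorithm \alg}\label{sec:alg}

From now on let $\theta=64C$, $K=8\theta$, and $\gamma=\lceil\log_2(2K)\rceil$. We
begin with the rounding step. In this step the digraph need not be complete and the
weights need not satisfy \eqref{eq:relaxed}.

\begin{theorem}\label{thm:walk}
  Given $D$, $s$, $t$, weights $w\in\mathbb{Q}^A_{\ge0}$, and a rational point
  $x\in P(D)$, we can compute in polynomial time an $s$-$t$ walk in $D$ of weight
  at most $K\,(w\cdot x)$ that visits each vertex at least once and at most $K$
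  times.
\end{theorem}
\begin{proof}
  Call a set $S$ \emph{narrow} if $s\in S$, $t\notin S$, and $x(\delta^-(S))<1/4$.
  The sets $\{s\}$ and $V\setminus\{t\}$ are narrow. By \eqref{eq:balance}, each
  narrow set $S$ has $x(\delta^+(S))<5/4$. The next two claims are variants of
  statements in \cite{FGS}.

  \begin{claim}\label{claim:chain}
    The narrow sets form a chain.
  \end{claim}
  \begin{proof}
    Suppose that $S$ and $S'$ are narrow and that neither contains the other. An
    arc that enters $S\setminus S'$ either enters $S$ or has its tail in
    $S\cap S'$. The same holds with $S$ and $S'$ exchanged. Hence (iii) and
    \eqref{eq:balance} give
    \begin{align*}
      2&\le x(\delta^-(S\setminus S'))+x(\delta^-(S'\setminus S))\\
       &\le x(\delta^-(S))+x(\delta^-(S'))+x(\delta^+(S\cap S'))
        <\tfrac32+x(\delta^-(S\cap S')).
    \end{align*}
    Each arc that enters $S\cap S'$ enters $S$ or $S'$. The last term is thus
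    smaller than $1/2$, a contradiction.
  \end{proof}

  Let $\{s\}=S_1\subsetneq\dotsb\subsetneq S_{q-1}=V\setminus\{t\}$ be the narrow
  sets, and let $S_0=\emptyset$ and $S_q=V$. The \emph{layers} are the sets
  $L_i=S_i\setminus S_{i-1}$ for $1\le i\le q$. A vertex $u$ lies in an earlier
  layer than a vertex $v$ if and only if some narrow set contains $u$ but not $v$.
  One minimum cut computation decides this, so we can find the layers in polynomial
  time.

  \begin{claim}\label{claim:layers}
    (a) If $U,U'$ is a partition of a layer into two non-empty sets, then
    $x(U,U')+x(U',U)\ge1/2$.
    (b) For $1\le i<q$ we have $x(L_i,L_{i+1})\ge1/4$.
  \end{claim}
  \begin{proof}
    In (a), the layer is $L_i$ for some $1<i<q$. By (iii),
    \[
      2\le x(\delta^-(U))+x(\delta^-(U'))=x(U,U')+x(U',U)+x(\delta^-(L_i)).
    \]
    Now (a) follows from
    $x(\delta^-(L_i))\le x(\delta^+(S_{i-1}))+x(\delta^-(S_i))<3/2$.

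    For (b), first note that for $2\le j\le q$,
    \[
      x(S_{j-1},L_j)\ge x(\delta^-(L_j))-x(\delta^-(S_j))>3/4 .
    \]
    If $2\le i<q$, this implies
    $x(S_{i-1},L_{i+1})\le x(\delta^+(S_{i-1}))-x(S_{i-1},L_i)<1/2$. If $i=1$, then
    $x(S_{i-1},L_{i+1})=0$. In both cases
    $x(L_i,L_{i+1})=x(S_i,L_{i+1})-x(S_{i-1},L_{i+1})>1/4$.
  \end{proof}

  A constant multiple of $x$ may not suffice to return into a narrow set. We
  therefore need a thin tree that leaves each narrow set only once.

  \begin{claim}\label{claim:tree}
    In polynomial time we can compute a spanning tree $T$ of $D$ such that
    (a) $|T\cap\delta^+(S)|=1$ for each narrow set $S$,
    (b) $|T\cap\delta(S)|\le\theta\,x(\delta(S))$ for each $S\subseteq V$, and
    (c) $w(T)\le\theta\,(w\cdot x)$.
  \end{claim}
  \begin{proof}
    We regard arcs as undirected edges and use restrictions of $x$ as the vector
    $y$ in Lemma~\ref{lem:weighted}. By (ii), all entries of $x$ are at most one.

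    By Claim~\ref{claim:layers}(a), the lemma applies to the subgraph induced by
    each layer $L_i$. Let $T_i$ be the resulting tree and $F=T_1\cup\dotsb\cup T_q$.
    The induced subgraphs are arc-disjoint. Summing their guarantees gives
    $w(F)\le32C\,(w\cdot x)$ and $|F\cap\delta(S)|\le32C\,x(\delta(S))$ for all
    $S\subseteq V$.

    Next let $H$ consist of all arcs inside layers and all arcs from $L_i$ to
    $L_{i+1}$, for $1\le i<q$. Each cut of $H$ splits a layer or separates two
    consecutive layers. By Claim~\ref{claim:layers}, the lemma applies to $H$ and
    gives a spanning tree $T'$. The only arcs of $H$ in $\delta(S_i)$ lead from
    $L_i$ to $L_{i+1}$, so $T'$ contains such an arc $a_i$.

    We set $T=F\cup\{a_1,\dotsc,a_{q-1}\}$. This is a spanning tree with
    property~(a). Properties (b) and (c) follow from $T\subseteq F\cup T'$.
  \end{proof}

  \begin{claim}\label{claim:flow}
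    There is a vector $z$ with $\chi^T\le z\le\chi^T+6\theta x$ and
    $z(\delta^+(v))-z(\delta^-(v))=d_v$ for all $v\in V$.
  \end{claim}
  \begin{proof}
    Fix $S\subseteq V$ and let $\xi=x(\delta^-(S))$. By Theorem~\ref{thm:hoffman},
    it suffices to show
    \begin{equation}\label{eq:cut}
      |T\cap\delta^+(S)|\le d(S)+6\theta\xi .
    \end{equation}
    For narrow $S$ this follows from Claim~\ref{claim:tree}(a). Assume that $S$ is
    not narrow. By Claim~\ref{claim:tree}(b) and \eqref{eq:balance}, the left side
    of \eqref{eq:cut} is at most $\theta(2\xi+d(S))$. This settles the case
    $d(S)=0$. If $d(S)=1$, then $\xi\ge1/4$ and thus
    $\theta(2\xi+1)\le6\theta\xi$. If $d(S)=-1$, then
    $\theta(2\xi-1)\le6\theta\xi-1$ because $\theta\ge1$.
  \end{proof}

  The vector $z$ has weight $w\cdot z\le7\theta\,(w\cdot x)$. Moreover, each vertex
  $v$ satisfies
  \[
    z(\delta^-(v))\le|T\cap\delta(v)|+6\theta\,x(\delta^-(v))\le2\theta+6\theta=K.
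  \]
  Hence $z$ is feasible for the linear program
  \begin{equation}\label{eq:flow}
    \min\bigl\{\,w\cdot f \;:\; f\ge\chi^T,\;\;
      f(\delta^+(v))-f(\delta^-(v))=d_v\text{ and }
      f(\delta^-(v))\le K\text{ for all }v\,\bigr\}.
  \end{equation}
  This is a minimum cost flow problem with integral lower bounds, supplies, and
  vertex capacities. We can therefore compute an integral optimal solution $f$ in
  polynomial time.

  Take $f_a$ copies of each arc $a$. The resulting multigraph is connected and
  spanning because it contains $T$. By its degrees, it has an Eulerian trail from
  $s$ to $t$. This trail visits $s$ once and each other vertex at most $K$ times.
  Its weight is $w\cdot f\le w\cdot z\le K\,(w\cdot x)$.
\end{proof}

It remains to decide which visit of each vertex to keep. Let $W=(v_0,\dotsc,v_N)$
be a walk as in Theorem~\ref{thm:walk}. The vertex $s$ occurs only at position $0$
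and the vertex $t$ only at position $N$. A \emph{block} is a set
$\{(j-1)K+1,\dotsc,jK\}$ with integer $j\ge1$ and $jK\le N-1$. A \emph{selection}
is a set $I\subseteq\{0,\dotsc,N\}$ that contains exactly one position of each
vertex and at least one position from each block.

\begin{algorithm}[ht]
  \TitleOfAlgo{\alg}
  \SetAlgoNoLine
  \SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
  \Input{A complete digraph $G$ with weights $c$; for the path version also $s\ne t$.}
  \Output{A Hamiltonian cycle or a Hamiltonian $s$-$t$ path of $G$.}
  For the cycle version, obtain $D$ by splitting a vertex of $G$ into $s$ and $t$\;
  For the path version, obtain $D$ by deleting the arcs that enter $s$ or leave $t$\;
  Compute a point $x\in P(D)$ that minimizes $c\cdot x$\;
  Apply Theorem~\ref{thm:walk} with $w=c$ to obtain a walk $W=(v_0,\dotsc,v_N)$\;
  Compute a selection $I$ for $W$\;
  Let $R$ be the path through the vertices $v_i$, $i\in I$, by increasing $i$\;
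  Return $R$, with $s$ and $t$ identified in the cycle version.
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

We first check that the step which computes $I$ can be carried out. The argument
is the one of An, Kleinberg, and Shmoys \cite{AKS}.

\begin{claim}\label{claim:selection}
  A selection exists and can be computed in polynomial time.
\end{claim}
\begin{proof}
  Form a bipartite graph by joining each block to the vertices that occur in it.
  Any $j$ blocks contain $jK$ positions. As no vertex occurs more than $K$ times,
  these blocks have at least $j$ neighbors. By Hall's theorem there is a matching
  that covers all blocks. For each matched vertex we select one of its positions in
  its block. For each other vertex we select any one of its positions.
\end{proof}

Every selection contains $0$ and $N$. Thus $R$ is a Hamiltonian $s$-$t$ path, and
the output is feasible because $G$ is complete. Since $N<K|V(D)|$, all steps take
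polynomial time.

For an arc $a=(v_i,v_j)$ of $R$, where $i<j$ are consecutive in $I$, let $W_a$ be
the subwalk $(v_i,\dotsc,v_j)$ of $W$. These subwalks partition the sequence of
arcs of $W$.

\begin{claim}\label{claim:short}
  For each arc $a$ of $R$, the walk $W_a$ has length less than $2K$, and
  $c(a)\le\beta^\gamma c(W_a)$.
\end{claim}
\begin{proof}
  Any $2K-1$ consecutive positions in $\{1,\dotsc,N-1\}$ contain a block and hence
  an element of $I$. Therefore at most $2K-2$ positions lie strictly between $i$
  and $j$. This proves the first statement. The second one follows from
  Lemma~\ref{lem:walk}, since $W_a$ corresponds to a walk of the same weight in $G$
  and $2K\le2^\gamma$.
\end{proof}

Let $\opt$ be the weight of an optimal solution. Claim~\ref{claim:short} and
Theorem~\ref{thm:walk} give
\[
  c(R)\le\beta^\gamma c(W)\le K\beta^\gamma\,(c\cdot x)\le K\beta^\gamma\,\opt,
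\]
which proves Theorem~\ref{thm:main}.\qed

\medskip
Because Theorem~\ref{thm:walk} allows arbitrary non-negative weights, we may run it
with weights other than $c$.

\begin{theorem}\label{thm:convex}
  Let $\varphi\colon\mathbb{R}_{\ge0}\to\mathbb{R}_{\ge0}\cup\{\infty\}$ be convex
  and non-decreasing with $\varphi(0)=0$. Given an instance of \ATSP or of its path
  version together with the values $\varphi(c(a))\in\mathbb{Q}\cup\{\infty\}$, we
  can compute in polynomial time a solution $R$ such that every solution $R^*$
  satisfies
  \[
    \sum_{a\in R}\varphi\Bigl(\frac{c(a)}{2K\beta^\gamma}\Bigr)
    \le\sum_{a\in R^*}\varphi(c(a)).
  \]
\end{theorem}
\begin{proof}
  We compute $x$ and $W$ for the weights $w_a=\varphi(c(a))$, using only the arcs
  with $w_a<\infty$. If the relaxation is infeasible, the right side is always
  infinite and any $R$ will do. Otherwise we obtain $R$ from $W$ as before. Each
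  $W_a$ has fewer than $2K$ arcs, so $c(W_a)/(2K)$ is a convex combination of zero
  and the $c$-weights of these arcs. By Claim~\ref{claim:short},
  \[
    \sum_{a\in R}\varphi\Bigl(\frac{c(a)}{2K\beta^\gamma}\Bigr)
    \le\sum_{a\in R}\varphi\Bigl(\frac{c(W_a)}{2K}\Bigr)
    \le\frac{w(W)}{2K}\le w\cdot x\le w(R^*).\qedhere
  \]
\end{proof}

The choice $\varphi(y)=y^p$ gives a $2K\beta^\gamma$-approximation for the
$\ell_p$-norm. The choice $\varphi(y)=y$ for $y\le B$ and $\varphi(y)=\infty$ for
$y>B$ meets a bound on the total weight and a bound $B$ on the largest weight at
the same time, each within a factor of $2K\beta^\gamma$, provided that some
solution meets both.

\subsection{Proof of Theorem~\ref{thm:gap}}

Our instance is built from bidirected paths with values $1/2$, as are the instances
of Charikar, Goemans, and Karloff \cite{CGK} for $\beta=1$.

A \emph{strand} has nodes $u_1,\dotsc,u_{26}$. For $1\le i\le25$ it has the two arcs
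$(u_i,u_{i+1})$ and $(u_{i+1},u_i)$, which form its $i$-th \emph{link}. We take one
strand for each of the six edges of $K_4$ and assign its two end nodes to the two
ends of that edge. For each vertex of $K_4$, we join the three nodes assigned to it
by a directed triangle. In the resulting digraph $Q_0$, each node has in- and
out-degree two.

The digraph $Q_0$ remains weakly connected after the deletion of any two arcs.
Indeed, such a deletion can break one strand or detach one end of one strand from
its triangle, but not both, and $K_4$ minus an edge is connected. As $Q_0$ is
Eulerian, each cut contains an even number of arcs. Hence each cut contains at
least four arcs.

We obtain $Q$ from $Q_0$ by replacing each node $u_i$ of each strand with a directed
path. The path has three vertices if $i$ is odd and two vertices if $i$ is even.
The arcs that entered $u_i$ now enter the first vertex of the path, and those that
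left $u_i$ now leave its last vertex. We continue to call these paths nodes. The
digraph $Q$ has $6\cdot13\cdot5=390$ vertices.

Let $G$ be the complete digraph on $V(Q)$. For $u\ne v$ we set
\[
  c(u,v)=\begin{cases}
    1 & \text{if }\mathrm{dist}_Q(u,v)=1,\\
    2\beta & \text{if }\mathrm{dist}_Q(u,v)=2,\\
    \beta(1+2\beta) & \text{otherwise.}
  \end{cases}
\]
For distinct $u,v,w$, the right side of \eqref{eq:relaxed} is at least $2\beta$. It
is at least $\beta(1+2\beta)$ unless $(u,v)$ and $(v,w)$ are both arcs of $Q$, in
which case $c(u,w)\le2\beta$. Thus $G$ is an instance of \ATSP.

Let $x$ be $1$ on the arcs inside nodes, $1/2$ on the other arcs of $Q$, and $0$
elsewhere. All in- and out-degrees are one. A cut that splits a node contains an
arc of value $1$. Every other cut contains at least four arcs of value $1/2$. Since
$x$ is a circulation, each cut has value at least one in both directions. The
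Held--Karp bound is therefore at most $c\cdot x=390$.

It suffices to show that each Hamiltonian cycle of $G$ has an arc of weight
$\beta(1+2\beta)\ge2\beta^2$. Suppose that some Hamiltonian cycle has no such arc.
We replace each of its arcs by a path of length at most two in $Q$ and obtain a
closed spanning walk $W$. The visits that come from the cycle are called
\emph{marked}. Each vertex has exactly one marked visit, and of any two consecutive
visits at least one is marked.

Whenever $W$ enters a node, it traverses the whole node. Each traversal has a
marked visit at one of the first two vertices of the node. Hence each node is
traversed once or twice. If it is traversed twice, the marks of its vertices
alternate between the two traversals.

\begin{claim}\label{claim:run}
  Some strand has eleven consecutive links all of whose arcs are used exactly once
  by $W$.
\end{claim}
\begin{proof}
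  For a strand, let $f_i$ and $g_i$ be the numbers of times that $W$ uses
  $(u_i,u_{i+1})$ and $(u_{i+1},u_i)$. Both numbers are at most two. Since $W$ is
  closed, $f_i-g_i$ does not depend on $i$. The six differences form an integral
  circulation on $K_4$ with absolute values at most two.

  Suppose that none of them is zero. Then at each vertex of $K_4$ the three outflows
  are $\pm1$ modulo $3$ and sum to zero, so they are equal modulo $3$. This gives
  each vertex a sign, and adjacent vertices have opposite signs. That is impossible
  in a graph with a triangle.

  Hence some strand has $f_i=g_i$ for all $i$. At most one $f_i$ is zero, since
  otherwise $W$ could not reach the nodes between two unused links. For
  $2\le i\le25$, the node $u_i$ is traversed $f_{i-1}+f_i\le2$ times. Thus $f_i=2$
  with $2\le i\le24$ would force $f_{i-1}=f_{i+1}=0$. It follows that all but at
  most one of the $23$ numbers $f_2,\dotsc,f_{24}$ are equal to one, and eleven of
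  these are consecutive.
\end{proof}

We draw this strand from left to right and consider the ten nodes that lie between
two of the eleven links. Each of them is entered once from each side and is left
once towards each side. Such a node \emph{reflects} if both traversals leave it
towards the side from which they came.

\begin{claim}\label{claim:reflect}
  Among these ten nodes there are two reflecting nodes $u_i$ and $u_{i+2}$.
\end{claim}
\begin{proof}
  For each of the nodes $u_i$ we define two sides
  $\alpha_i,\omega_i\in\{\mathrm{left},\mathrm{right}\}$. The traversal that marks
  the first vertex arrives from side $\alpha_i$. The traversal that marks the last
  vertex leaves towards side $\omega_i$. These two traversals coincide if and only
  if $i$ is odd. Therefore $u_i$ reflects if $i$ is odd and $\alpha_i=\omega_i$, and
  also if $i$ is even and $\alpha_i\ne\omega_i$.

  Let $u_i$ and $u_{i+1}$ be among the ten nodes. If $\omega_i=\mathrm{left}$, the
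  single use of $(u_i,u_{i+1})$ starts with an unmarked visit. It must then end with
  a marked one, so $\alpha_{i+1}=\mathrm{left}$. If $\alpha_i=\mathrm{left}$, the
  single use of $(u_{i+1},u_i)$ ends with an unmarked visit, so
  $\omega_{i+1}=\mathrm{left}$.

  Consequently, the number of entries ``left'' in $(\alpha_i,\omega_i)$ is
  non-decreasing in $i$. It takes at most three values, so it is constant on four
  consecutive nodes. On these nodes, either $\alpha_i=\omega_i$ throughout or
  $\alpha_i\ne\omega_i$ throughout. In the first case the two odd nodes reflect, and
  in the second case the two even nodes do.
\end{proof}

Once $W$ has reached $u_{i+1}$, it is sent back to $u_{i+1}$ whenever it moves to
$u_i$ or $u_{i+2}$. As $W$ is closed, it visits only these three nodes. This
contradicts the fact that $W$ is spanning. Hence $\opt\ge2\beta^2$, and the
integrality gap is at least $2\beta^2/390$.\qed

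\section{Conclusion}\label{sec:conclusion}

For each fixed $\beta\ge1$, both \ATSP and its path version have constant-factor
approximation algorithms, and the integrality gap of the Held--Karp relaxation of
\ATSP grows polynomially in $\beta$. We have not determined the degree of this
growth. Theorem~\ref{thm:gap} shows that it is at least two, whereas our upper
bound $\gamma$ depends on the constant of the thin tree theorem and is presumably
far too large.

By Lemma~\ref{lem:walk}, a quadratic ratio would follow from a walk of weight
$O(\opt)$ in which each shortcut replaces at most four arcs. We expect that this
ratio can be reached.

\begin{conjecture}
  \ATSP can be approximated within a factor of $O(\beta^2)$ in polynomial time.
\end{conjecture}

\end{document}
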